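\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Tower}{\mathrm{TOWER}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pr}[defi]{Proposition}
\newtheorem{re}[defi]{Remark}
\numberwithin{equation}{section}

\title[Formal solvability of differential equations]{Deciding formal
solvability of algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(t,y,y')=0$ be a system of polynomial differential equations over $\Z$
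in $n$ unknowns. We show that it has a formal power series solution as soon as
it has a solution modulo $t^N$, where $N$ is a tower of exponentials of height
$O(n^2)$, and that height $\lfloor n/2\rfloor-1$ is not enough. We prove that
the Denef--Lipshitz decision problem over $\C$ and over $\R$ is
$\Tower$-complete.
\end{abstract}

\maketitle

\section{Introduction.}

Let $F_1,\dots,F_s$ be polynomials with integer coefficients and let $\K$ be a
field of characteristic zero. We look for solutions
$y=(y_1,\dots,y_n)\in\K[[t]]^n$ of the system
\begin{equation}\label{system}
F_1(t,y,y')=\dots=F_s(t,y,y')=0.
\end{equation}
Equations of higher order take this form when derivatives are added as new
unknowns. In 1984 Denef and Lipshitz \cite{DL} proved an approximation theorem:
if $\K$ is algebraically closed, real closed or henselian, and \eqref{system}
is solvable modulo every power of $t$, then it is solvable. They also proved
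that solvability is decidable for $\K=\C,\R,\Q_p$. This leaves two quantitative
questions. Which power of $t$ is sufficient? What is the complexity of the
decision problem?

Good bounds are known when the solution may lie in an arbitrary differential
field extension of $\K(t)$. That problem has elementary complexity by the work
of Grigoriev \cite{Gri}; see also \cite{DJS} for the effective differential
Nullstellensatz. These results do not apply to the ring $\K[[t]]$, because the
prescribed point $t=0$ may be singular. At a singular point one has the
recursion of Hurwitz \cite{Hu}, which was developed in \cite{DL} and more
recently in \cite{FZV}. It extends a given truncated solution, provided the
truncation order exceeds the integer roots of a polynomial that depends on this
solution. The approximation theorem was extended in \cite{PR}, by compactness
arguments. Nearby problems are undecidable, for instance the existence of a
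nonzero solution, and the analogue for partial differential equations (see
\cite{Si}, \cite{DL}). For the two questions above we know of no earlier
explicit upper bound, not even a primitive recursive one, and of no
nonelementary lower bound.

Here we answer both questions. Put $\exp_0(u)=u$ and
$\exp_{j+1}(u)=2^{\exp_j(u)}$. Let $\sigma$ bound the number of variables, the
number of equations, the degrees and the absolute values of the coefficients
in \eqref{system}. We prove that
$$N=\exp_{cn^2}(\sigma)$$
is sufficient, with an absolute constant $c$ (Theorem \ref{main}). This holds
over every large field of characteristic zero, in particular over all the
fields listed above. On the other hand,
$N=\exp_{\lfloor n/2\rfloor-1}(\sigma)$ is not sufficient, even in degree four
(Theorem \ref{lower}). Over $\C$ and over $\R$ the decision problem is complete
for the class $\Tower$ of Schmitz \cite{Sch} (Theorem \ref{complete}). So it is
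primitive recursive, but no algorithm solves it in time bounded by a tower of
fixed height.

The obstructions to extending a truncated solution occur at certain integers,
which we call resonances. The upper bound rests on two facts about them. First,
the resonances of a truncated solution lie in at most $2n$ short intervals,
however singular the system is along it. Second, a resonance which is very
large compared with the truncation order can be removed by moving in the
finite dimensional space of truncated solutions. For the lower bounds we use
resonances to compute the function $k\mapsto 2^k$.

\section{Preliminaries}

We write $\OO=\K[[t]]$ and $\theta=t\,d/dt$. The order $\ord$ of a vector of
Laurent series is the least order of its entries, and $[t^k]h$ is the
coefficient of $t^k$ in $h$. For a polynomial $S(t,x)$ and $x\in\OO^m$ we
abbreviate $S(t,x(t))$ to $S(x)$.

Let $\sigma\ge2$ be an integer. A list of polynomials over $\Z$ has
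{\it size at most $\sigma$} if $\sigma$ bounds the number of variables, the
number of polynomials, their degrees and the absolute values of their
coefficients. An ideal of a polynomial ring over $\Q$ has size at most $\sigma$
if it is generated by such a list. The letter $c$ denotes absolute positive
integer constants, not always the same. A quantity is {\it elementary in
$\sigma$} if it is at most $\exp_c(\sigma)$.

We need only crude forms of two known effective results.

\begin{theo}\label{algebra}
Let $I,J\subset\Q[x_1,\dots,x_e]$ be ideals of size at most $\sigma$. There is
an integer $\mu$, elementary in $\sigma$, such that $I$ has at most $\mu$
minimal primes, these primes and the ideal $I:J$ have size at most $\mu$, and
$(\sqrt I)^\mu\subset I$.
\end{theo}

The components, with their generic points, are computed in \cite{Ch}. The prime
ideals and the quotient are then obtained by elimination, where the degrees are
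bounded in \cite{Du} and the coefficients by Cramer's rule. The last inclusion
is the effective Nullstellensatz \cite{Ko}.

\begin{theo}[\cite{Co}, see also \cite{BPR}]\label{QE}
Quantifiers can be eliminated from a formula of length at most $\sigma$ in the
theory of the ordered field $\R$ in time elementary in $\sigma$.
\end{theo}

All our formulas are without parameters. If such a formula defines a finite
subset of $\R$, then each point of this set is a root of a nonzero polynomial
occurring in the output. Hence its absolute value is elementary in $\sigma$.

A field $\K$ is {\it large} if the $\K$-points are Zariski dense in every
irreducible $\K$-variety which has a smooth $\K$-point. Algebraically closed
fields, real closed fields and fields with a nontrivial henselian valuation are
large. Finitely generated fields are not (see \cite{Po}, \cite{Ja}).

For $\K=\C,\R,\Q_p$ the following lemma is immediate from Baire's theorem. In
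general we use a familiar way of writing the elements of a large field as
quotients (compare \cite{Fe}).

\begin{lem}\label{avoid}
Let $\K$ be a large field of characteristic zero and let $W$ be a smooth
irreducible affine $\K$-variety with a $\K$-point. Let $Q\in\K[W][\kappa]$ and
assume that $Q(\cdot,k)$ is a nonzero function for every $k\in\Z$. Then there
is $x\in W(\K)$ such that $Q(x,k)\ne0$ for all $k\in\Z$.
\end{lem}

\begin{proof}
We may assume that $\dim W>0$. Take $x_1\in W(\K)$ with $Q(x_1,0)\ne0$. Only
finitely many of the functions $Q(\cdot,k)$ vanish at $x_1$. Hence a general
line through $x_1$, in \'etale coordinates, gives an irreducible affine
$\K$-curve $C\subset W$, smooth at $x_1$, on which no $Q(\cdot,k)$, $k\in\Z$,
vanishes identically. Let $z\in\K[C]$ be a local parameter at $x_1$. Let
$\K_0\subset\K$ be a finitely generated field over which $C$, $Q|_C$ and $z$
are defined. By B\'ezout's theorem the zeros of $Q(\cdot,k)$ on $C$ have degree
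at most $D$ over $\K_0$, where $D$ does not depend on $k$.

Suppose that every point of $C(\K)$ is such a zero. For $\lambda\in\K$ the
curve $\{(p,q)\in C\times C: z(p)=\lambda z(q)\}$ is smooth at $(x_1,x_1)$ and
is \'etale there over the second factor. So it has a $\K$-point with
$z(q)\neq0$, and therefore $[\K_0(\lambda):\K_0]\le D^2$. By the primitive
element theorem $\K$ is finite over $\K_0$. This is impossible for a large
field.
\end{proof}

A set $V\subset\C^e$ defined by a formula in the language of rings is
constructible over $\Q$. Thus $V(\K)$ makes sense for every $\K$ of
characteristic zero: it consists of the points of $\K^e$ which satisfy the
formula in an algebraic closure of $\K$. For $R\subset V\times\C$ we put
$R_x=\{\kappa:(x,\kappa)\in R\}$ and $R^\kappa=\{x:(x,\kappa)\in R\}$.

\begin{pr}\label{move}
Let $V\subset\C^e$ and $R\subset V\times\C$ be defined by formulas of length at
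most $\sigma$ in the language of rings, where $e\le\sigma$. Assume that all the
sets $R_x$ are finite. There is a number $\beta$, elementary in $\sigma$, with
the following property. For every large field $\K$ of characteristic zero and
every $x\in V(\K)$ there is $\tilde x\in V(\K)$ such that
$$R_{\tilde x}\cap\Z\ \subset\ \{k\in R_x\cap\Z:\ |k|\le\beta\}.$$
\end{pr}

\begin{proof}
We first cut $V$ into smooth pieces. Put $V_0=V$. If $V_i$ is nonempty, of
dimension $d_i$, put
$$Z_i=\{\kappa\in\C:\ \dim (V_i\cap R^\kappa)=d_i\}.$$
This set is constructible. It is finite, since $R\cap(V_i\times\C)$ has
dimension at most $d_i$. Let $W_i$ be obtained from the Zariski closure
$\overline{V_i}$ by removing its singular locus, its components of dimension
less than $d_i$, the closure of $\overline{V_i}\setminus V_i$, and the sets
$$\overline{V_i\cap R^\kappa}\,\cap\,\overline{V_i\setminus R^\kappa},
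\qquad \kappa\in Z_i.$$
All the removed sets have dimension less than $d_i$. So $W_i\subset V_i$ is a
smooth variety of pure dimension $d_i$, and $V_{i+1}=V_i\setminus W_i$ has
smaller dimension. After at most $e+1$ steps nothing is left. The construction
is invariant under the automorphisms of $\C$, so $V_i$ and $W_i$ are defined
over $\Q$.

Next we bound the integers in $Z_i$. For this we describe the pieces by real
formulas, as is done for Whitney strata in \cite{MR}. The Zariski and Euclidean
closures of a constructible set agree. Hence $x\in V_i$ belongs to $W_i$ if and
only if there is a polydisc $U$ centered at $x$ such that

a) $V_i\cap U$ is the graph of a complex differentiable map defined on the
projection of $U$ to some $d_i$ of the coordinates,

b) for every $\kappa\in Z_i$ the set $R^\kappa$ contains $V_i\cap U$ or is
disjoint from it.

\noindent Moreover, $\kappa\in Z_i$ if and only if the projection of
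$V_i\cap R^\kappa$ to some $d_i$ of the coordinates has an interior point.
These are first order conditions over $\R$, with at most $2^e$ choices of
coordinates. Thus, if $V_i$ and $R$ have real formulas of length at most
$\sigma_i$, then $Z_i$ and $V_{i+1}$ have real formulas of length at most
$\sigma_{i+1}=(2^e\sigma_i)^c$. After $e+1$ steps the lengths are still
elementary in $\sigma$. By Theorem \ref{QE} all the sets $Z_i\cap\R$ lie in
$[-\beta,\beta]$, with $\beta$ elementary in $\sigma$.

Now let $x\in W_i(\K)$ and let $W$ be the component of $W_i$ over $\K$ which
contains $x$. It is smooth and has a $\K$-point, so it is geometrically
irreducible. Let $k\in\Z$. If $k\in Z_i$, then by b) the set $R^k$ contains $W$
or is disjoint from it. If $k\notin Z_i$, then $\dim(W\cap R^k)<\dim W$.

Choose a nonempty affine open $\K$-subvariety $W'\subset W$. Since $R$ has
finite fibers, its part over $W'$ lies in the zero set of a nonzero element of
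$\K[W'][\kappa]$. Write this element as $Q\cdot\prod_j(\kappa-k_j)$, where
$k_j\in\Z$ and $Q(\cdot,k)\ne0$ for all $k\in\Z$. Shrink $W'$ so that it misses
$R^{k_j}$ whenever $k_j\notin Z_i$. It still has a $\K$-point, because $\K$ is
large. Let $\tilde x\in W'(\K)$ be given by Lemma \ref{avoid}. An integer
$k\in R_{\tilde x}$ is then one of the $k_j$ and belongs to $Z_i$. Hence
$|k|\le\beta$ and $x\in W\subset R^k$.
\end{proof}

\section{Counting resonances}

In this section $\K$ is any field of characteristic zero. Let $A,B$ be
$r\times r$ matrices over $\OO$ and let $a\ge1$ be an integer with
$\ord\det A\le a$. Put
$$\ell=2^{r+2}a,\qquad L_\kappa=A\cdot(\theta+\kappa)+B\quad(\kappa\in\K).$$

\begin{defi}\label{resonance}
We call $\kappa\in\K$ a resonance of $(A,B)$ if for some $h\in t^\ell\OO^r$ the
congruence $L_\kappa\eta\equiv h \pmod{t^{\ell+1}}$ has no solution
$\eta\in\OO^r$.
\end{defi}

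This is a rank condition on $\kappa$ and on the coefficients of $A$ and $B$
modulo $t^{\ell+1}$. In particular it is not affected by extensions of $\K$.

A linear differential system of rank $r$ has at most $r$ independent solutions.
The next lemma is a truncated form of this fact. It is important that the
number $r+1$ in it does not depend on $a$.

\begin{lem}\label{clusters}
Among any $r+1$ resonances there are two whose difference is an integer of
absolute value at most $\ell$. In particular there are only finitely many
resonances.
\end{lem}

\begin{proof}
For row vectors $v\in\K((t))^r$ put $\nabla v=\theta v-vA^{-1}B$. Then
$$\ord\nabla v\ge\ord v-a,\qquad
\nabla(\gamma v)=(\theta\gamma)v+\gamma\nabla v\quad(\gamma\in\K((t))).$$

We first attach to a resonance $\kappa$ an approximate eigenvector of $\nabla$.
Every linear form on $(\OO/t^{\ell+1})^r$ can be written as
$h\mapsto[t^\ell](uh)$, with a row $u\in\OO^r$. Some such form vanishes on the
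image of $L_\kappa$ but not on $t^\ell\OO^r$, and then $u(0)\ne0$. Put $w=uA$.
Multiplying by the adjugate of $A$ we see that $0\le\ord w\le a$. Since
$[t^\ell]\theta(w\eta)=\ell\,[t^\ell](w\eta)$, we have
$$0=[t^\ell](uL_\kappa\eta)
=[t^\ell]\Big(\big((\kappa+\ell)w-\nabla w\big)\eta\Big)
\qquad\text{for all }\eta\in\OO^r.$$
Here $\nabla w=\theta w-uB\in\OO^r$. Hence
$\nabla w\equiv(\kappa+\ell)w\pmod{t^{\ell+1}}$.

Suppose that the resonances $\kappa_1,\dots,\kappa_{r+1}$ contradict the
statement. Let $w_1,\dots,w_{r+1}$ be the corresponding rows. Put
$\lambda_i=\kappa_i+\ell$ and $\varepsilon_i=(\nabla-\lambda_i)w_i$, so that
$\ord\varepsilon_i\ge\ell+1$. Let $\omega_j$ be the least order of a
$j\times j$ minor of the matrix with rows $w_1,\dots,w_j$, where $\omega_0=0$
and $\omega_{r+1}=\infty$. We shall obtain a contradiction by proving that
\begin{equation}\label{omega}
\omega_j\le(2^{j+1}-2)a,\qquad j=0,\dots,r+1.
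\end{equation}

Assume \eqref{omega} for some $j\le r$. Fix $j$ columns which give a minor of
order $\omega_j$, and write
$$w_{j+1}=\sum_{i=1}^j\gamma_iw_i+v,\qquad\gamma_i\in\K((t)),$$
where $v$ vanishes in these columns. By Cramer's rule
$\ord\gamma_i\ge-\omega_j$ and $\ord v\ge\omega_{j+1}-\omega_j$. If
$\ord v\le a$, then $\omega_{j+1}\le\omega_j+a$ and we are done.

Otherwise $\sum\gamma_iw_i$ has order at most $a$. So some $\gamma_{i_0}$ has
order $\nu$ with $-\omega_j\le\nu\le a$. Applying $\nabla-\lambda_{j+1}$ we get
$$\sum_{i=1}^j\big(\theta\gamma_i+(\lambda_i-\lambda_{j+1})\gamma_i\big)w_i
=\varepsilon_{j+1}-\sum_{i=1}^j\gamma_i\varepsilon_i
-(\nabla-\lambda_{j+1})v.$$
By Cramer's rule again, each coefficient on the left has order at least
$$\min\{\ell+1-\omega_j,\ \omega_{j+1}-\omega_j-a\}-\omega_j.$$
Since $|\nu|\le\ell$, our assumption gives
$\nu+\lambda_{i_0}-\lambda_{j+1}\ne0$. Thus the coefficient of $w_{i_0}$ has
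order exactly $\nu\le a$. But $\ell+1-2\omega_j>a$ by \eqref{omega}. Therefore
$\omega_{j+1}\le2\omega_j+2a$, which gives \eqref{omega} for $j+1$.
\end{proof}

\section{The nondegenerate case}

A very accurate approximate solution need not be close to an exact one.

\begin{ex}
{\rm Consider the system $u'=0$, $(1-t)(\theta w-uw)=1$. It says that $u$ is a
constant and that $(k-u)[t^k]w=1$ for all $k\ge0$. For a positive integer $N$
there is a solution modulo $t^N$ with $u=N$, but no exact solution has
$u(0)=N$. To solve the system one has to move the constant term of $u$.}
\end{ex}

Proposition \ref{move} provides such a move in general. We apply it to systems
which are linear in the derivatives and have maximal rank. Let
$x=(x_1,\dots,x_m)$ and
$$G(x)=A(t,x)\,\theta x-b(t,x),$$
where $A$ is an $r\times m$ matrix, $1\le r\le m$, and $b$ is a column, both
with entries in $\Z[t,x]$. Let $S\in\Z[t,x]$ be a multiple of an $r\times r$
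minor of $A$.

\begin{pr}\label{nondeg}
Let $\K$ be a large field of characteristic zero. Assume that $(A,b,S)$ has
size at most $\sigma$, and let $a\ge1$ be an integer. Suppose that there is
$x\in\OO^m$ with
$$\ord S(x)\le a,\qquad \ord G(x)\ge\exp_{c(r+1)}(\sigma+a).$$
Then there is $\hat x\in\OO^m$ with $\ord S(\hat x)\le a$ and $G(\hat x)=0$.
\end{pr}

\begin{proof}
We may assume that the minor is $\det A_0$, where $A_0$ consists of the first
$r$ columns of $A$. Regard $G$ as a polynomial in $t$, $x$ and $\theta x$, and
let $B$ be the matrix of its partial derivatives with respect to
$x_1,\dots,x_r$. Put $\ell=2^{r+2}a$.

If $x\in\OO^m$ and $\ord S(x)\le a$, then $\ord\det A_0(x)\le a$. By the
resonances of $x$ we mean those of the pair $(A_0,B)$ evaluated along $x$. They
depend only on $x$ modulo $t^{\ell+1}$. For $\eta\in\OO^r$, completed by zeros
to a vector in $\OO^m$, Taylor's formula gives
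\begin{equation}\label{taylor}
G(x+t^k\eta)\equiv G(x)+t^kL_k\eta\pmod{t^{2k}}.
\end{equation}

For $N\ge2\ell+1$ let $V_N$ be the set of polynomial arcs
$x=\sum_{i<N}\xi_it^i$ such that $\ord G(x)\ge N$ and $\ord S(x)\le a$. It is a
constructible subset of the $mN$-dimensional space of the coefficients $\xi_i$.
Since $\theta$ preserves the ideal $(t^N)$, truncation maps $V_{N'}$ to $V_N$
for $N'\ge N$. It does not change the resonances.

Suppose that $x\in V_N(\K)$ has no integer resonance $\ge N-\ell$. Put
$k=N-\ell\ge\ell+1$. Then $G(x)=t^kh$ with $h\in t^\ell\OO^r$, and we can solve
$L_k\eta\equiv-h\pmod{t^{\ell+1}}$. Since $2k\ge N+1$, formula \eqref{taylor}
gives $\ord G(x+t^k\eta)\ge N+1$. The correction does not change $x$ modulo
$t^{\ell+1}$, so it changes neither the resonances nor $\ord S$. We can
therefore repeat it with $k+1,k+2,\dots$, and in the limit we obtain the
required $\hat x$. (This is the recursion of Hurwitz, in a form suited to
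systems.)

Assume now that $\hat x$ does not exist. Then every point of $V_N(\K)$ has an
integer resonance $\ge N-\ell$. Let $R$ be the set of pairs $(x,\kappa)$ such
that $x\in V_N$ and $\kappa$ is a resonance of $x$. By Definition
\ref{resonance}, both $V_N$ and $R$ are given by formulas of length elementary
in $\sigma+N$. By Lemma \ref{clusters} the sets $R_x$ are finite. So
Proposition \ref{move} applies, with a bound $\beta(N)=\exp_c(\sigma+N)$. The
point $\tilde x$ which it provides also has an integer resonance $\ge N-\ell$.
Consequently
\begin{equation}\label{window}
\text{every $x\in V_N(\K)$ has an integer resonance in $[N-\ell,\beta(N)]$.}
\end{equation}

Put $N_0=2\ell+1$ and $N_{i+1}=\beta(N_i)+2\ell+1$. Each step adds a bounded
number of exponentials. So $N_r\le\exp_{c(r+1)}(\sigma+a)$ if the constant in
the statement is large enough, and then there is a point $x\in V_{N_r}(\K)$.
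Apply \eqref{window} to its truncations in $V_{N_0},\dots,V_{N_r}$. We get
integer resonances $k_0,\dots,k_r$ of $x$ with
$$k_{i+1}-k_i\ \ge\ N_{i+1}-\ell-\beta(N_i)\ =\ \ell+1.$$
This contradicts Lemma \ref{clusters}.
\end{proof}

\section{The general case}

We now prove the effective approximation theorem. As in Greenberg's theorem on
algebraic equations \cite{Gre}, an approximate solution either stays away from
a degeneracy locus, or it approximately solves a system of smaller dimension.

\begin{theo}\label{main}
There is an absolute constant $c$ with the following property. Let $\K$ be a
large field of characteristic zero and let \eqref{system} be a system in $n$
unknowns, of size at most $\sigma$. Put $N=\exp_{cn^2}(\sigma)$. If there is
$y\in\K[[t]]^n$ such that
$$F_i(t,y,y')\equiv0\pmod{t^N},\qquad i=1,\dots,s,$$
then \eqref{system} has a solution in $\K[[t]]^n$.
\end{theo}

\begin{proof}
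Put $m=2n$ and $x=(y,z)$, where $z=(z_1,\dots,z_n)$. To an ideal
$I\subset\Q[t,x]$ we attach the system
$$\Sigma(I):\qquad f(t,x)=0\ \ (f\in I),\qquad y'-z=0.$$
We prove the following claim by induction on $e\ge-1$, with $h_e=Cn(e+1)$ and a
suitable absolute constant $C$.

\medskip
{\it If $I$ has size at most $\sigma$, its zero set has dimension at most $e$,
and $\Sigma(I)$ has no solution in $\OO^m$, then $\Sigma(I)$ has no solution
modulo $t^M$ for $M=\exp_{h_e}(\sigma)$.}
\medskip

The theorem is the case $I=(F_1(t,y,z),\dots,F_s(t,y,z))$, $e=2n+1$. For $e=-1$
we have $1\in I$ and the claim is clear.

Let $e\ge0$ and let $\mu$ be as in Theorem \ref{algebra}. For any $M$, a
solution of $\Sigma(I)$ modulo $t^{\mu^2M}$ solves $\Sigma(\pp)$ modulo $t^M$
for some minimal prime $\pp$ of $I$. Indeed, otherwise each $\pp$ contains an
element of order less than $M$ along this solution. The $\mu$-th power of the
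product of these elements lies in $I$ and has order less than $\mu^2M$, a
contradiction. So we fix a minimal prime $\pp$. The system $\Sigma(\pp)$ has no
exact solution.

Let $q$ be the height of $\pp$. All ranks below are taken over the fraction
field of $\Q[t,x]/\pp$. Among the generators of $\pp$ choose $E_1,\dots,E_q$
with independent differentials. They generate $\pp$ in the localization at
$\pp$. Hence some generator $T$ of $(E_1,\dots,E_q):\pp$ is not in $\pp$, and
\begin{equation}\label{T}
T\pp\subset(E_1,\dots,E_q).
\end{equation}
Consider the $q+n$ expressions
$$H_j=\frac{\partial E_j}{\partial t}
+\sum_{k=1}^m\frac{\partial E_j}{\partial x_k}\,x_k'\quad(1\le j\le q),
\qquad H_{q+i}=y_i'-z_i\quad(1\le i\le n).$$
Write them as $H=P(t,x)x'-p(t,x)$ and put $r=\rank P$, so that $n\le r\le m$.
There are two cases.

1) $\rank(P\,|\,p)=r+1$. Choose a minor $S\notin\pp$ of $(P\,|\,p)$ with $r+1$
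rows. It involves the column $p$. Substitute $p=Px'-H$ in this column. All
minors of $P$ with $r+1$ rows lie in $\pp$. So $S$ belongs to the ideal of
$\Q[t,x,x']$ generated by $\pp$ and the $H_j$. Along a solution of
$\Sigma(\pp)$ modulo $t^{M+1}$ all the $H_j$ vanish modulo $t^M$. Such a
solution therefore solves $\Sigma(\pp+(S))$ modulo $t^M$.

2) $\rank(P\,|\,p)=r$. The first $q$ rows of $(P\,|\,p)$ are independent.
Complete them to a basis of the row space by rows with indices $q+i$, $i\in J$.
The corresponding $r$ rows of $P$ span the row space of $P$, so they have an
$r\times r$ minor $\Delta\notin\pp$. By Cramer's rule each $\Delta H_j$ is,
modulo $\pp$, a combination of the $r$ chosen expressions with coefficients in
$\Q[t,x]$. Put $S=T\Delta\notin\pp$ and let $G$ consist of
$$(\theta+1)E_j(t,x)=E_j+tH_j\quad(1\le j\le q),\qquad
tH_{q+i}\quad(i\in J).$$
The matrix of the coefficients of $\theta x$ in $G$ consists of the chosen rows
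of $P$. Thus $G$ and $S$ have the form required in Proposition \ref{nondeg}.
Every solution of $\Sigma(\pp)$ modulo $t^M$ satisfies $\ord G\ge M$.

There is no $x\in\OO^m$ with $G(x)=0$ and $S(x)\ne0$. Indeed, $\theta+1$ is
injective on $\OO$, so for such an $x$ all $E_j(x)$ vanish. By \eqref{T} all
elements of $\pp$ vanish along $x$. The chosen $H_j$ vanish too, and since
$\Delta(x)\ne0$, so do the remaining ones. Hence $x$ would solve $\Sigma(\pp)$.

It remains to collect the bounds. By Theorem \ref{algebra}, a number
$\sigma_1=\exp_c(\sigma)$ bounds $\mu^2$ and the sizes of all the data
constructed above. In both cases the zero set of $\pp+(S)$ has dimension at
most $e-1$, and $\Sigma(\pp+(S))$ has no exact solution. By induction it has no
solution modulo $t^a$, where $a=\exp_{h_{e-1}}(\sigma_1)$. Put
$$M_1=\exp_{c(m+1)}(\sigma_1+a)>a,$$
with the constant of Proposition \ref{nondeg}. Then $\Sigma(\pp)$ has no
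solution modulo $t^{M_1}$. In case 1) this is immediate. In case 2) such a
solution would satisfy $\ord S<a$ and $\ord G\ge M_1$, and Proposition
\ref{nondeg} would give an exact solution of $G=0$ with $S\ne0$.

Consequently $\Sigma(I)$ has no solution modulo $t^{\sigma_1M_1}$. Finally
$\sigma_1M_1\le\exp_{h_{e-1}+Cn}(\sigma)$, where $C$ depends only on the
absolute constants used above. This proves the claim.
\end{proof}

\section{Algorithm}

Theorem \ref{main} replaces \eqref{system} by a single finite system of
polynomial equations. Let $\K=\C$ or $\K=\R$.

\medskip
{\bf Algorithm for solvability in $\K[[t]]^n$.}

1) Compute the size $\sigma$ of the system and put $N=\exp_{cn^2}(\sigma)$.

2) Write down the equations for the truncated solutions:

a) take $y(t)=\sum_{k=0}^N\xi_kt^k$, with $n(N+1)$ indeterminate coefficients
$\xi$,

b) expand $F_i(t,y(t),y'(t))=\sum_k f_{ik}(\xi)t^k$ for $i=1,\dots,s$,

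c) keep the equations $f_{ik}(\xi)=0$ with $k<N$.

3) Decide by Theorem \ref{QE} whether these equations have a solution in $\K$.
For $\K=\C$ separate the real and imaginary parts first.

4) Return the answer of step 3).
\medskip

The classes $F_i(t,y,y')$ modulo $t^N$ depend only on $y$ modulo $t^{N+1}$. So
the algorithm is correct by Theorem \ref{main}. Each step takes time elementary
in $N$, and we obtain:

\begin{pr}\label{time}
For $\K=\C$ and $\K=\R$, solvability of \eqref{system} in $\K[[t]]^n$ can be
decided in time $\exp_{cn^2}(\sigma)$. In particular, the problem is elementary
for every fixed number of unknowns.
\end{pr}

\begin{re}
{\rm Steps 1) and 2) do not depend on the field. The same equations $f_{ik}=0$
express solvability over $\Q_p$ for every $p$, and over every other large field
of characteristic zero.}
\end{re}

\section{Lower bounds}

In this section $\K$ is any field of characteristic zero, and
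$\N=\{0,1,2,\dots\}$. For $k\in\N$ and $h\in\OO$, comparison of coefficients
shows that
\begin{equation}\label{obstruction}
\theta w-kw=h\ \text{ has a solution }w\in\OO
\quad\Longleftrightarrow\quad[t^k]h=0,
\end{equation}
and that this equation is always solvable modulo $t^k$. The integer eigenvalues
of $\theta$ also underlie the undecidability results of \cite{Si} and
\cite{DL}. We use them to read one coefficient of a series, at a position
computed by other equations of the system.

\begin{lem}\label{gadgets}
Let $u\in\N$ and $v\in\K$.

{\rm 1)} The equation
\begin{equation}\label{power}
(1-t)(1-2t)(\theta w-uw)=(1-t)-v(1-2t)
\end{equation}
has a solution $w\in\OO$ if and only if $v=2^u$.

{\rm 2)} The system
\begin{equation}\label{interval}
h=1+tg,\qquad(1+t)h'=vh,\qquad\theta w-(u+1)w=h
\end{equation}
has a solution $(g,h,w)\in\OO^3$ if and only if $v\in\{0,1,\dots,u\}$.
\end{lem}

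\begin{proof}
Equation \eqref{power} says that
$\theta w-uw=\frac1{1-2t}-\frac v{1-t}$. The coefficient of $t^u$ on the right
is $2^u-v$. The first two equations of \eqref{interval} say that $h=(1+t)^v$.
The coefficient of $t^{u+1}$ in this series is $v(v-1)\cdots(v-u)/(u+1)!$. In
both cases we conclude by \eqref{obstruction}.
\end{proof}

\begin{theo}\label{lower}
Let $n\ge2$ and $\sigma\ge2n+1$. There is a system \eqref{system} in $n$
unknowns, of degree at most $4$ and size at most $\sigma$, which has a solution
over $\Q$ modulo $t^N$, where $N=\exp_{\lfloor n/2\rfloor-1}(\sigma)$, and has
no solution in $\K[[t]]^n$ for any field $\K$ of characteristic zero.
\end{theo}

\begin{proof}
Put $j=\lfloor n/2\rfloor-1$ and take unknowns $u_0,\dots,u_j,w_0,\dots,w_j$.
For odd $n$ one more unknown is left unused. Impose $u_0=\sigma$. For
$0\le i<j$ impose $u_{i+1}'=0$ and equation \eqref{power} with
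$(u,v,w)=(u_i,u_{i+1},w_i)$. By Lemma \ref{gadgets} these equations are
solvable over $\Q$, and over any $\K$ they force $u_i=\exp_i(\sigma)$. Finally
impose
$$(1-t)(\theta w_j-u_jw_j)=1.$$
Since $u_j=N$, this equation is solvable modulo $t^N$. By \eqref{obstruction}
it has no exact solution.
\end{proof}

A problem belongs to $\Tower$ if it can be decided in time $\exp_{p(L)}(1)$ on
inputs of length $L$, for some Kalm\'ar elementary function $p$. Hardness for
this class refers to many-one reductions computable in elementary time
\cite{Sch}. To simulate computations we use the following result of Mazzanti
\cite{Maz}, in the form given by Marchenkov \cite{Mar}.

\begin{theo}\label{basis}
Every Kalm\'ar elementary function on $\N$ is a superposition of the functions
$$u+v,\qquad u\monus v=\max\{u-v,0\},\qquad\lfloor u/v\rfloor,\qquad2^u,$$
where $\lfloor u/0\rfloor=0$.
\end{theo}

\begin{lem}\label{graphs}
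Let $\varphi:\N^d\to\N$ be Kalm\'ar elementary. There is a system of the form
\eqref{system}, with unknowns $u_1,\dots,u_d,z$ and some auxiliary unknowns,
such that for $(u_1,\dots,u_d)\in\N^d$ and $z\in\OO$ the auxiliary unknowns can
be found in $\OO$ if and only if $z=\varphi(u_1,\dots,u_d)$.
\end{lem}

\begin{proof}
The property is preserved by superposition, so it is enough to treat the four
functions of Theorem \ref{basis}. We always include the equation $z'=0$. The
sum is clear, and $2^u$ is given by \eqref{power}.

Let $u,v\in\N$. Take unknowns $z,z_1,z_2$ with zero derivatives, and use
\eqref{interval} to force each of them into $\{0,\dots,u+v\}$. Then
$z=u\monus v$ is expressed by
$$z-z_1=u-v,\qquad zz_1=0,$$
and $z=\lfloor u/v\rfloor$ is expressed by
$$v(u-zv-z_1)=0,\qquad v(z_1+z_2+1-v)=0,\qquad(1\monus v)z=0,$$
where $1\monus v$ is a further unknown defined as before.
\end{proof}

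\begin{theo}\label{complete}
For every field $\K$ of characteristic zero, the problem whether a given system
\eqref{system} has a solution in $\K[[t]]^n$ is $\Tower$-hard. For $\K=\C$ and
$\K=\R$ it is $\Tower$-complete.
\end{theo}

\begin{proof}
Consider a Turing machine which works in time $\exp_{p(L)}(1)$, with $p$
Kalm\'ar elementary. Put $\varphi(u,v)=0$ if it accepts the word with code $u$
within $v$ steps, and $\varphi(u,v)=1$ otherwise. This function is Kalm\'ar
elementary. Fix a system for $z=\varphi(u,v)$ as in Lemma \ref{graphs}.

Given a word of length $L$, add to this system an equation which sets $u$ equal
to the code of the word. Add a chain of $p(L)$ copies of \eqref{power}, as in
the proof of Theorem \ref{lower}, which forces $v=\exp_{p(L)}(1)$. Finally add
$z=0$. The resulting system is written down in elementary time. It is solvable
if and only if the word is accepted. This proves hardness.

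For a system written with $L$ bits we have $n\le L$, and its size is elementary
in $L$. So for $\K=\C$ and $\K=\R$ the problem belongs to $\Tower$ by
Proposition \ref{time}.
\end{proof}

{\bf Conclusion.} The truncation order in the Denef--Lipshitz theorem grows as
a tower of exponentials whose height is at least linear and at most quadratic
in the number of unknowns. We have not determined the exact height. For $\Q_p$
we have proved the same bounds on the truncation order, and hardness.
Completeness would follow from any bound of tower type for deciding polynomial
equations over $\Q_p$.

\end{document}
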